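# Surface tension and domain shape in a ferromagnetic two-component Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the completely separated phase of a repulsive Fermi mixture in three dimensions, starting from the many-body Hamiltonian. We prove that the ground-state energy exceeds that of two ideal gases by a strictly positive surface tension times the least area that can enclose the minority phase. The result holds for any mass ratio, any polarisation and every coupling above the exact separation threshold. With probability tending to one, the minority atoms are found in a single domain of least area, which at strong polarisation is a sphere.

Stoner's argument [1] suggests that two species of fermions separate when they repel strongly enough. Few exact results describe the domains that then appear. For the Falicov–Kimball and strongly asymmetric Hubbard lattice models, segregation follows from upper and lower bounds on the boundary energy, with constants that do not match [2]. Sharp surface tensions and droplet shapes are known for classical spin systems [3] and for the Gross–Pitaevskii functional [4].

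Cold atoms have renewed interest in this question. Massignan, Yu and Bruun [5] compared a polarised gas of repulsive polarons with two separate ideal gases. They found the mixture unstable when the polaron energy satisfies $E_+>(m_1/m_2)^{3/5}E_F$, and left the size and formation of domains open. Monte Carlo and perturbative calculations have refined the bulk phase diagram [6,7], and temporary immiscibility of prepared domains has been observed [8]. Domain walls have been treated with approximate density functionals [9].

The comparison in Ref. [5] keeps only energies proportional to the volume. It cannot distinguish one large domain from many smaller ones, nor show that a wall costs energy. In this letter we settle both points by obtaining the next term of the exact energy. To our knowledge, no such result has been proved for a continuum Fermi gas.

We place $N_s$ fermions of mass $m_s$ ($s=1,2$) in a periodic cube $\Lambda$ of side $L$, with $\hbar=1$. Writing $x$ for the positions of the 1-atoms and $y$ for those of the 2-atoms,

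$$H=-\sum_x\frac{\Delta_x}{2m_1}-\sum_y\frac{\Delta_y}{2m_2}+gV,\qquad V=\sum_{x,y}v(|x-y|).\tag{1}$$

Distances are measured on the torus. Two pure ideal gases at a common pressure $p$ have Fermi momenta, densities and chemical potentials given by

$$p=\frac{k_s^5}{30\pi^2m_s},\qquad n_s=\frac{k_s^3}{6\pi^2},\qquad \mu_s=\frac{k_s^2}{2m_s}.$$

In particular $\mu_2=(m_1/m_2)^{3/5}\mu_1$. We take $N_1=\lfloor(1-\phi)n_1L^3\rfloor$ and $N_2=\lfloor\phi n_2L^3\rfloor$ with $0<\phi<1$. Every pair of positive densities corresponds to one pair $(p,\phi)$.

The threshold for complete separation is defined through the Fock-space operator $K_g=H-\mu_1N_1-\mu_2N_2+pL^3$:

$$g_c=\inf\Big\{g>0:\ \liminf_{L\to\infty}L^{-3}\inf\operatorname{spec}K_g\ge0\Big\}.\tag{2}$$

Thus for $g>g_c$ no mixed phase has a higher pressure than the pure ones. Let $\mathcal A(\phi)>0$ be the least perimeter of a set of volume $\phi$ in the unit torus $\mathbb T$.

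**Theorem.** *There is a length $R_0$, depending only on $m_1,m_2,p$, with the following property. Suppose that*

$$0\le v(r)\le C(1+r)^{-5},\qquad \inf_{r\le R_0}v(r)>0.\tag{3}$$

*Then $g_c<\infty$. For every $g>g_c$ there is a constant $\sigma>0$, independent of $\phi$, such that as $L\to\infty$:*

*(i) The ground-state energy is*

$$E_0=\tfrac35(\mu_1N_1+\mu_2N_2)+\sigma\,\mathcal A(\phi)L^2+o(L^2).\tag{4}$$

*(ii) In any sequence of normalised states of energy $E_0+o(L^2)$, the measured distributions*

$$\Big(L^{-3}\sum_x\delta_{x/L},\ \ L^{-3}\sum_y\delta_{y/L}\Big)$$

*approach in probability, in the weak topology, the set of pairs $(n_11_{\Omega^c},\,n_21_\Omega)$ with $|\Omega|=\phi$ and $\operatorname{Per}\Omega=\mathcal A(\phi)$.*

The proof is in the Supplemental material. A Gaussian, or any continuous positive potential with the stated decay, satisfies (3) at all densities and mass ratios. A soft sphere satisfies it when its radius exceeds $R_0$.

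Apart from the endpoint $g_c$, the range of couplings is optimal. For $g<g_c$, some pair of densities has a negative value of $K_g$ per volume. Giving that phase a small volume fraction $t$ gains an energy density of order $t$, while readjusting the two pure phases costs $O(t^2)$. By convexity of the bulk energy [10], even the first term of (4) is then too large.

The least-area sets in $\mathbb T$ are balls for small $\phi$ [11]. According to the recent complete classification [12], for $\phi\le1/2$,

$$\mathcal A(\phi)=\min\big\{(36\pi\phi^2)^{1/3},\ 2\sqrt{\pi\phi},\ 2\big\}.$$

The minimisers are balls for $\phi<4\pi/81$, circular cylinders along an axis for $4\pi/81<\phi<1/\pi$, and coordinate slabs for $1/\pi<\phi\le1/2$. The theorem itself does not use this classification. For equal masses the polarisation is $P=1-2\phi$, and the two results combine as follows.

| Polarisation | Minority domain |
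|---|---|
| $1-8\pi/81\simeq0.69<P<1$ | one sphere |
| $1-2/\pi\simeq0.36<P<1-8\pi/81$ | one cylinder |
| $0\le P<1-2/\pi$ | one slab |

These boundaries depend neither on $v$ nor on $g>g_c$. For unequal masses they follow from $\phi/(1-\phi)=(m_1/m_2)^{3/5}N_2/N_1$.

In the spherical regime, (4) gives the cost per minority atom relative to the pure majority gas with $E_F=\mu_1$:

$$\frac{E_0-\mu_1N_1+pL^3}{N_2}=\Big(\frac{m_1}{m_2}\Big)^{3/5}E_F+\Big(\frac{36\pi}{n_2^2}\Big)^{1/3}\frac{\sigma}{N_2^{1/3}}+o(N_2^{-1/3}).\tag{5}$$

The first term is the threshold of Ref. [5]. The second shows that a finite droplet lies above that threshold and gives the exact law by which it is approached.

Since $E_0$ is concave and nondecreasing in $g$, so is $\sigma$. Derivatives of concave functions converge wherever the limit is differentiable. At such couplings the ground state therefore has

$$\langle V\rangle=\sigma'(g)\,\mathcal A(\phi)L^2+o(L^2).\tag{6}$$

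The overlap between the species thus grows at most like the area of the wall.

The difficulty in proving (4) is that both phases are gapless. Cutting a Fermi sea with a hard wall costs as much as the interface under study. We instead join many-body states across soft, randomly placed cuts, whose cost per area can be made arbitrarily small. This uses localisation in Fock space [13] and averaging over tilings as in Ref. [14]. Joining a state to its own mirror images turns the bulk condition (2) into a local positivity statement, which is what allows us to reach $g_c$. The surface tension is then identified by the blow-up method [15].

In summary, complete separation of a repulsive Fermi mixture comes with a positive surface tension and a single domain of least area. We have not evaluated $g_c$ or $\sigma$ in closed form. The theorem concerns bounded repulsive potentials at zero temperature, and does not address hard cores or the lifetime of the upper branch of a Feshbach resonance.

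## Supplemental material

### Local energy

Constants $C,c>0$ are independent of $L$ and of the state. All states commute with $N_1$ and $N_2$. Their densities are denoted by $\rho_s$, and $N=N_1+N_2$. We write $\psi(f)$ for an annihilation operator and $d\Gamma$ for second quantisation. The Pauli principle gives $d\Gamma(t)\le\operatorname{Tr}t$ for $t\ge0$.

Set $h_s=-\Delta/2m_s-\mu_s$, and let $b_s\ge0$ be its negative part. Let $T_s=d\Gamma(h_s+b_s)\ge0$ and $T=T_1+T_2$. Then

$$K_g=T-\sum_sd\Gamma(b_s)+pL^3+gV.$$

The symbol of $b_s$ is Lipschitz and is smooth off the Fermi sphere. The midpoint rule therefore gives $L^{-3}\operatorname{Tr}b_s=p+O(L^{-2})$.

For a Lipschitz weight $\chi$, define the quadratic form

$$K[\chi]=\sum_sd\Gamma\big(\tfrac12(\chi h_s+h_s\chi)\big)+p\int\chi+g\sum_{x,y}\chi(x)v(|x-y|).$$

Thus $K[1]=K_g$. We will use the localisation identity

$$\theta h_s\theta=\tfrac12(\theta^2h_s+h_s\theta^2)+\frac{|\nabla\theta|^2}{2m_s}.\tag{S1}$$

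### Energy of defects at strong coupling

Divide $\Lambda$ into cubic cells of side $\ell\in[\ell_0,2\ell_0]$, with centres $\ell i$ and indicator functions $1_i$. Choose a real smooth $u$ supported in $(-0.55,0.55)$ with $\sum_{n\in\mathbb Z}u(t+n)^2=1$. For $q\in(2.2\pi/\ell)\mathbb Z^3$, define Meyer-type orbitals [16] by their Fourier coefficients

$$\hat f_{qi}(k)=(\ell/L)^{3/2}e^{-\mathrm i\ell k\cdot i}\prod_{\lambda=1}^3u\big((k-q)_\lambda\ell/2\pi\big).$$

They are orthonormal and decay faster than any power away from cell $i$, uniformly in $L$.

Let $e_q$ be the minimum of $b_s(k)$ on the cube of side $2.2\pi/\ell$ centred at $q$. As $\ell\to\infty$, we have $\ell^{-3}\sum_qe_q\to p/1.1^3>2p/3$. Fix $\ell_0$ large and lower the $e_q$ so that $\ell^{-3}\sum_qe_q=2p/3$ for each species. Then

$$b_s'=\sum_{q,i}e_q|f_{qi}\rangle\langle f_{qi}|\le b_s.$$

The remainder $b_s''=b_s-b_s'$ has trace $(p/3+O(L^{-2}))\ell^3$ in each cell.

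Let $S_i^s$ project on states in which species $s$ occupies at least one orbital $f_{qi}$ with $e_q>0$. All these projectors commute. Let $A_s$ be the union of the cells with $S_i^s=1$. Let $B_i^s$ project on states with at least one $s$-atom in cell $i$. Define

$$W=\sum_{i,j}\frac{B_i^1B_j^2}{(1+|i-j|)^8},\qquad Z=\sum_i(1-S_i^1)(1-S_i^2),\qquad D=T+W+Z+V.$$

Finally, $M=N_1(A_2)+N_2(A_1)$ counts the atoms lying in the set of the other species.

**Lemma 1.** *For a suitable $R_0$ and all sufficiently large $g_*$,*

$$K_{g_*}\ge cD-CL.\tag{S2}$$

*In particular $g_c<\infty$. Moreover,*

$$\operatorname{Per}A_s+|A_1^c\triangle A_2|+M\le CD,\tag{S3}$$

*and for $g\ge0$ and Lipschitz $0\le\theta\le1$,*

$$K[\theta^2]\ge-C\big(D+L+\|\nabla\theta\|_\infty^2N\big).\tag{S4}$$

*Proof.* Put $\tilde B_i=\sum_j(1+|i-j|)^{-8}B_j$. Since $\psi(1_jf)=\psi(1_jf)B_j$, the Cauchy–Schwarz inequality gives $\psi^\dagger(f)\psi(f)\le C\tilde B_i$ whenever $f$ decays rapidly away from cell $i$. Hence $S_i\le C\tilde B_i$. Operators of different species commute, so

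$$\sum_{|i-j|\le1}\tilde B_i^1\tilde B_j^2\le CW,\tag{S5}$$

and the same bound holds with either factor replaced by $S$ or $B$.

Call a cell *defective* if it lies in neither $A_1$ nor $A_2$, or if it lies in one of them while it or a neighbour lies in the other. By (S5), the number of defective cells is at most $Z+CW$. Every boundary face of $A_s$ touches a defective cell, and every cell of $A_1^c\triangle A_2$ is defective. Thus

$$\operatorname{Per}A_s+|A_1^c\triangle A_2|\le C(Z+W).$$

Let $0\le J\le1$ be a smooth, compactly supported momentum cutoff. If it equals one on a large enough ball, then $2d\Gamma((1-J)^2)\le\epsilon'T_s$ for a given $\epsilon'>0$. Its kernel decays rapidly, so $d\Gamma(J1_iJ)\le C_{\epsilon'}\tilde B_i$. From $1_A\le2J1_AJ+2(1-J)^2$ and (S5) we obtain

$$M\le\epsilon'T+C_{\epsilon'}W.\tag{S6}$$

This proves (S3).

Next let $t$ be $b_s$ or $b_s''$, and let $A$ be a union of cells. For $\epsilon>0$,

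$$t\le1_{A^c}t1_{A^c}+(\mu_s+\epsilon^{-1})1_A+\epsilon\,1_{A^c}t1_At1_{A^c}.$$

We have $\sum_j|j|\,\|1_jt1_0\|_{\rm HS}^2\le C$. For $b_s'$ this follows from rapid decay, and for $b_s$ from Parseval's identity and the Lipschitz symbol. At most $C|j|\operatorname{Per}A$ cells leave $A$ under a shift by $j$. Hence $\|1_At1_{A^c}\|_{\rm HS}^2\le C\operatorname{Per}A$, and

$$d\Gamma(\theta t\theta)\le\int_{A^c}\theta^2(x)\,t(x,x)\,dx+C\epsilon\operatorname{Per}A+C_\epsilon N_s(A).\tag{S7}$$

We may use (S7) for species 1 with $A=A_2$, because $A_2$ commutes with all observables of species 1, and vice versa. Taking $t=b_s$ and using (S1), (S3) and $1-1_{A_1^c}-1_{A_2^c}\ge-1_{A_1^c\cap A_2^c}$ proves (S4).

Now take $t=b_s''$ and $\theta=1$, and use $d\Gamma(b_s')\le(2p/3)|A_s|$. At zero coupling this gives

$$K_0\ge T+\frac p3\big(L^3-|A_1|-|A_2|\big)-C\epsilon(Z+W)-C_\epsilon M-CL.$$

The volume difference in the second term is at least $\ell^3Z-CW$. Choosing $\epsilon$ small, and then $\epsilon'$ in (S6), yields

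$$K_0\ge\tfrac12T+c_1Z-C_1W-CL,\tag{S8}$$

with constants independent of $v$.

It remains to control $W$. The operator $G=1-S_i^2-S_j^1$ satisfies $G^2\le1$. It vanishes if a lattice path from $i$ to $j$ contains no defective cell, since such a path lies wholly in $A_1\setminus A_2$ or wholly in $A_2\setminus A_1$. Inserting $1=S_i^2+S_j^1+G$ gives

$$\|B_i^1B_j^2\Psi\|\le\|B_i^1S_i^2\Psi\|+\|B_j^2S_j^1\Psi\|+\|G\Psi\|.$$

Squaring and summing over translates of the path, we find

$$\sum_iB_i^1B_{i+j}^2\le C(1+|j|)(W+Z).$$

The terms of $W$ with $|i-j|>R$ therefore contribute at most $CR^{-4}(W+Z)$. Set $R_0=2\ell_0(R+\sqrt3)$ and $v_0=\inf_{r\le R_0}v$. The remaining terms contribute at most $V/v_0$. For a large fixed $R$ it follows that

$$W\le\frac{2V}{v_0}+\frac{c_1}{2C_1}Z.$$

Together with (S8), this proves (S2) for $g_*>2C_1/v_0$. ∎

### Gluing and reflection of states

**Lemma 2.** *Let $\theta_\alpha\ge0$ be finitely many Lipschitz functions on a torus, with $\sum_\alpha\theta_\alpha^2=1$. For each $\alpha$, identify $\operatorname{supp}\theta_\alpha$ isometrically with part of a torus carrying a state $\omega_\alpha$. Then there is a state with densities $\sum_\alpha\theta_\alpha^2\rho_s^\alpha$ and*

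$$\langle K_g\rangle\le\sum_\alpha\big(\langle K[\theta_\alpha^2]\rangle_\alpha+I_\alpha\big)+\sum_{\alpha\ne\beta}X_{\alpha\beta},\tag{S9}$$

*where*

$$I_\alpha=\sum_s\int\frac{|\nabla\theta_\alpha|^2\rho_s^\alpha}{2m_s},\qquad X_{\alpha\beta}=g\iint v(|x-y|)\,\theta_\alpha^2(x)\rho_1^\alpha(x)\,\theta_\beta^2(y)\rho_2^\beta(y).$$

*Proof.* The map $f\mapsto(\theta_\alpha f)_\alpha$ is an isometry into the direct sum of the one-particle spaces. Restrict $\bigotimes_\alpha\omega_\alpha$ to the Fock space over its range, for both species.

Each factor conserves each species separately, so terms transferring atoms between factors have zero expectation. The one-body density matrices are therefore $\sum_\alpha\theta_\alpha\gamma_s^\alpha\theta_\alpha$. The interspecies pair density is

$$\sum_\alpha\theta_\alpha^2(x)\theta_\alpha^2(y)\rho_{12}^\alpha(x,y)+\sum_{\alpha\ne\beta}\theta_\alpha^2(x)\theta_\beta^2(y)\rho_1^\alpha(x)\rho_2^\beta(y).$$

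Now use (S1), $v\ge0$ and $\theta_\alpha^2(y)\le1$. ∎

For a cube of side $a$ and a width $1\le w\le a/4$, we use the cutoff $\theta(x)=\prod_\lambda\vartheta(x_\lambda)$, in coordinates centred on the cube. Here $\vartheta(t)=1$ for $|t|\le a/2-w$, $\vartheta(t)=0$ for $|t|\ge a/2+w$, and in between

$$\vartheta(t)=\cos\frac{\pi(|t|-a/2+w)}{4w}.$$

The translates of $\theta^2$ by $a\mathbb Z^3$ sum to one. Put $\eta=(1-\theta^2)^{1/2}$, and let $d(x)$ be the distance to the surface of the cube. Both $|\nabla\theta|$ and $|\nabla\eta|$ are at most $C/w$ and vanish for $d>Cw$.

**Lemma 3.** *If $g>g_c$ and $a\le L/8$, every state on $\Lambda$ satisfies*

$$\langle K[\theta^2]\rangle\ge-C\int|\nabla\theta|^2(\rho_1+\rho_2)-C_w\iint_{x\in\operatorname{supp}\theta}\frac{\rho_1(x)\rho_2(y)}{(1+|x-y|+d(x))^5}-\frac{C\langle N_1\rangle\langle N_2\rangle}{a^5}.\tag{S10}$$

*Proof.* Tile a torus of side $2na$ with successive mirror images of the cube. Apply Lemma 2 with a reflected copy of the state in each tile.

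Let $\mathcal R$ map the original cube to one of its 26 neighbours. In a reflected coordinate, the distance between $x$ and $\mathcal Ry$ is $|\alpha+\beta|$. Here $\alpha,\beta\ge-w$ are the signed distances of $x,y\in\operatorname{supp}\theta$ from the mirror. Since $|\alpha+\beta|\ge|\alpha|+|\beta|-4w$,

$$|x-\mathcal Ry|\ge\tfrac12\big(|x-y|+d(x)\big)-Cw.$$

By (3), the second term on the right of (S10) accounts for these neighbours. The third accounts for all more distant tiles. By (2), the energy per tile has a nonnegative lower limit as $n\to\infty$. This gives (S10). ∎

Apply (S10) with $a=L/8$ and $w=1$ to the translation average of a Fock-space ground state of $K_g$. Comparison with the vacuum gives $\langle T\rangle\le CL^3$, so the densities of this state are bounded constants. The left side equals $8^{-3}\inf\operatorname{spec}K_g$, and the right side is $O(L^2)$. Thus $K_g\ge-CL^2$ for every $g>g_c$.

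From now on fix $g>g_c$. Choose $g_c<g_1<g<g_*$ and write $K_g=\tau K_{g_1}+(1-\tau)K_{g_*}$ with $0<\tau<1$. By (S2),

$$K_g\ge cD-CL^2.\tag{S11}$$

We will randomise the position of the cube. Let $a=rL$, and let its centre be $z_0+a\xi$, where $\xi$ has a fixed smooth probability density supported in $|\xi|<\delta<1/8$. A bar denotes the average over $\xi$.

As $L\to\infty$ at fixed $r,w,\delta$, the function $\overline{\theta^2}$ converges in $C^1$, in the variable $(x-z_0)/a$, to a smooth function $\chi_\delta$. This limit is the convolution of the density of $\xi$ with the unit cube. Also $\operatorname{Prob}(d(x)\le t)\le C_\delta t/a$, which gives

$$\overline{|\nabla\theta|^2+|\nabla\eta|^2}\le\frac{C_\delta}{wa},\qquad\overline{(1+|x-y|+d(x))^{-5}}\le\frac{C_\delta}{a(1+|x-y|)^4}.\tag{S12}$$

### Macroscopic limit

For continuous $\chi$ on $\mathbb T$, put $O_1(\chi)=L^{-3}\sum_x\chi(x/L)$, and define $O_2(\chi)$ similarly. Call a sequence of normalised states *admissible* if:

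- it has the particle numbers of the theorem for some $\phi$;
- $\langle K_g\rangle\le CL^2$;
- the variance of every $O_s(\chi)$ tends to zero.

By (S11), such a sequence has $\langle D\rangle\le CL^2$.

**Lemma 4.** *Along a subsequence of any admissible sequence, there are a set $\Omega\subset\mathbb T$ of volume $\phi$ and a finite measure $\nu\ge0$ such that:*

*(a) $\rho_1(L\,\cdot)\rightharpoonup n_11_{\Omega^c}$ and $\rho_2(L\,\cdot)\rightharpoonup n_21_\Omega$;*

*(b) $L^{-2}\langle K[\chi_L(\cdot/L)]\rangle\to\int\chi\,d\nu$ whenever $\chi_L\to\chi$ in $C^1$;*

*(c) $\nu(\mathbb T)\ge c\operatorname{Per}\Omega$.*

*Proof.* Let $0\le\chi\le1$, and let $\Pi$ project on $|k|\le k_1+\epsilon$. For $f=\chi(\cdot/L)1_{A_2^c}$ we have $f\le(1+\epsilon)\Pi f\Pi+C_\epsilon(1-\Pi)$. The Pauli bound then gives

$$O_1(\chi)\le\frac{n_1}{L^3}\int_{A_2^c}\chi(x/L)\,dx+C\epsilon+o(1)+\frac{N_1(A_2)+C_\epsilon T_1}{L^3}.\tag{S13}$$

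Every term commutes with $A_2$, so we may take expectations conditional on $A_2$. The conditional mean of $O_1(\chi)$ has vanishing variance. The same statements hold with the species exchanged.

By (S3) and the Markov and Chebyshev inequalities, we can choose outcomes $(A_1,A_2)$ with three properties:

- $\operatorname{Per}A_2+|A_1^c\triangle A_2|\le C\langle D\rangle$.
- The conditional means of $N_1(A_2)+T_1$ and $N_2(A_1)+T_2$ are $O(L^2)$.
- For a countable dense family of $\chi$, the conditional means of $O_s(\chi)$ are within $o(1)$ of their unconditional means.

Compactness for sets of bounded perimeter [17] gives $A_2/L\to\Omega$ and $A_1/L\to\Omega^c$ in $L^1$ along a subsequence, with

$$\operatorname{Per}\Omega\le C\liminf L^{-2}\langle D\rangle.\tag{S14}$$

By (S13), the weak limits of the densities are at most $n_11_{\Omega^c}$ and $n_21_\Omega$. Their total masses are $n_1(1-\phi)$ and $n_2\phi$. This forces $|\Omega|=\phi$ and equality in both bounds, proving (a).

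We next show that

$$\Xi=\iint\frac{\rho_1(x)\rho_2(y)}{(1+|x-y|)^4}=o(L^3).\tag{S15}$$

Splitting momenta at $2k_s$ gives $\rho_s\le C+2\rho_s^>$, where $\rho_s^>$ is the density of the high-momentum block $\gamma_s^>$. We use the Lieb–Thirring inequality [18] in its periodic form, $\int\rho_\gamma^{5/3}\le C\operatorname{Tr}(1-\Delta)\gamma$ for $0\le\gamma\le1$. It gives

$$\int\big(\rho_s^>+(\rho_s^>)^{5/3}\big)\le C\langle T\rangle\le CL^2.$$

Write $\rho_s=\min(\rho_s,C)+\rho_s''$, so that $\rho_s''\le2\rho_s^>$. The kernel in (S15) lies in $L^1\cap L^{5/4}$. By Young's inequality, the terms containing a $\rho_s''$ are $O(L^{12/5})$. By (a), the bounded parts have mass $o(L^3)$ outside $L\Omega^c$ and $L\Omega$, respectively. The integral of the kernel over $L\Omega^c\times L\Omega$ is also $o(L^3)$. This proves (S15).

For $|\chi|\le1$, apply (S4) to $\theta^2=(2\pm\chi)/3$ and use $\langle K[1]\rangle\le CL^2$. By homogeneity we obtain, for every $\chi\in C^1(\mathbb T)$,

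$$|\langle K[\chi(\cdot/L)]\rangle|\le CL^2\big(\|\chi\|_\infty+L^{-1/2}\|\nabla\chi\|_\infty\big).$$

Along a subsequence, this gives (b) with a finite signed measure $\nu$.

To determine its sign, average (S10) over $\xi$. By (S12) and (S15), the right side is at least $-C_{r,\delta}L^2/w-o(L^2)$. Letting $L\to\infty$ and then $w\to\infty$ gives

$$\int\chi_\delta\big((x-x_0)/r\big)\,d\nu(x)\ge0$$

for every $x_0$ and all small $r$. Hence $\nu\ge0$.

The sequence is also admissible at coupling $g_1$, so $\liminf L^{-2}\langle K_{g_1}\rangle\ge0$. The decomposition of $K_g$, together with (S2) and (S14), now gives (c). ∎

A ground state need not be admissible, since the position of its domain can fluctuate. We remove these fluctuations by localising in configuration space.

Enumerate the observables $O_s(\chi)$, for a dense family of smooth $\chi$, as $O^{(1)},O^{(2)},\dots$. Take a real smooth $F$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}F(t-k)^2=1$, and set

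$$F_\alpha=\prod_{j=1}^nF\big(nO^{(j)}-\alpha_j\big),\qquad\alpha\in\mathbb Z^n.$$

For a state $\Psi$, let $\pi_\alpha=\|F_\alpha\Psi\|^2$ and $\Psi_\alpha=F_\alpha\Psi/\sqrt{\pi_\alpha}$. Each one-particle gradient of $O^{(j)}$ is $O(L^{-4})$. The localisation identity therefore gives

$$|\Psi|^2=\sum_\alpha\pi_\alpha|\Psi_\alpha|^2,\qquad\sum_\alpha\pi_\alpha\langle K_g\rangle_{\Psi_\alpha}\le\langle K_g\rangle_\Psi+C_nL^{-5}.\tag{S16}$$

Let $n\to\infty$ so slowly that $C_nL^{-5}\to0$. On the support of $\Psi_\alpha$, each of the first $n$ observables varies by at most $2/n$. Any sequence of these states with $\langle K_g\rangle\le CL^2$ is therefore admissible.

### Trial states with fixed particle numbers

Let $K_{\min}$ be the lowest eigenvalue of $K_g$ at the particle numbers of the theorem. Since $\mu_sn_s=5p/2$,

$$K_{\min}=E_0-\tfrac35(\mu_1N_1+\mu_2N_2)+O(1).$$

Let $\Omega_0\subset\mathbb T$ be a polyhedron of volume $\phi$. Smooth $1_{L\Omega_0}$ with a radial mollifier of radius one, call the result $U$, and put $\zeta_1=\cos(\pi U/2)$ and $\zeta_2=\sin(\pi U/2)$. The *bare wall* is the product of the quasi-free states $\gamma_s=\zeta_s\Pi_s\zeta_s$. Here $\Pi_s$ projects on the lowest $n_s'L^3$ plane waves, with $n_s'=n_s+O(1/L)$.

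The modes added to or removed from the Fermi sea number $O(L^2)$ and have $|h_s|=O(1/L)$. Hence $L^{-3}\operatorname{Tr}h_s\Pi_s=-p+O(L^{-2})$. Integration by parts gives $\langle K[\chi]\rangle=\int\chi\kappa$, with

$$\kappa=-\sum_s\frac{n_s'}{2m_s}\zeta_s\Delta\zeta_s+gn_1'n_2'\,\zeta_1^2\,(v*\zeta_2^2)+O(L^{-2}).$$

By (3),

$$|\kappa(x)|\le C\big(1+\operatorname{dist}(x,L\partial\Omega_0)\big)^{-2}+CL^{-2}.\tag{S17}$$

We will use Lemma 2 to insert $O(L^2)$ disjoint copies of a fixed patch into this wall. A patch consists of a compactly supported cutoff and a state with finite, fixed particle numbers. For the resulting states, with or without patches, we claim that

$$K_{\min}\le\langle K_g\rangle+o(L^2).\tag{S18}$$

The mean particle numbers differ from their targets by $O(L^2)$. We can thus choose the $n_s'$ so that each exceeds its target by $L^{7/4}+O(1)$.

The variances of the particle numbers are $O(L^3)$. To see this, write $N_s$ in the product state of Lemma 2 as the second quantisation of the matrix $(\theta_\alpha\theta_\beta)$. Its diagonal entries are independent, with variance $O(L^3)$ for the quasi-free wall and $O(1)$ for each patch. The off-diagonal entries transfer an atom between the wall and one patch. They are uncorrelated with all other entries and contribute $O(1)$ per patch.

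With probability $1-o(1)$, both particle numbers therefore exceed their targets by between $0$ and $2L^{7/4}$. The ground-state energy of $H$ is nondecreasing in each particle number, because all terms in (1) are nonnegative. In these sectors, consequently, $K_g\ge K_{\min}-CL^{7/4}$. In all other sectors $K_g\ge-CL^2$. Since our trial states have $\langle K_g\rangle=O(L^2)$, (S18) follows.

Without patches, (S17) and (S18) give $K_{\min}\le CL^2$. By (S16), admissible sequences exist.

### Surface tension and shape of the domain

For a limit $(\Omega,\nu)$ in Lemma 4, let $f\ge0$ be the Radon–Nikodym density of $\nu$ with respect to area on the reduced boundary $\partial^*\Omega$. Define

$$\sigma=\inf\ \operatorname*{ess\,inf}_{\partial^*\Omega}f,$$

where the first infimum runs over all such limits and all $\phi$. Then $0\le\sigma<\infty$. Since $\nu\ge0$, every limit satisfies

$$\nu(\mathbb T)\ge\sigma\operatorname{Per}\Omega\ge\sigma\mathcal A(\phi).\tag{S19}$$

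We now construct states that attain this bound.

*Extracting a patch.* Fix $\epsilon>0$. Choose an admissible sequence, with limit $(\Omega,\nu)$, for which $f<\sigma+\epsilon$ on a set of positive area.

We use De Giorgi's structure theorem and differentiation of measures [17]. At almost every point $x_0$ of this set, $(\Omega-x_0)/r$ converges locally in $L^1$ to a half-space as $r\to0$. In coordinates where the half-space is $x_3<0$,

$$r^{-2}\int\chi_\delta\big((x-x_0)/r\big)\,d\nu\ \longrightarrow\ f(x_0)\int_{x_3=0}\chi_\delta=f(x_0).\tag{S20}$$

Take a random cube of side $a=rL$ around $z_0=Lx_0$, aligned with this half-space. Consider gluing the state, with cutoff $\theta$, to a planar bare wall, with cutoff $\eta$ and densities $\rho_s^0=n_s\zeta_s^2$. Let $\mathcal C$ be the sum of $\langle K[\theta^2]\rangle$, the two terms $I$ and the two terms $X$ in (S9).

By Lemma 4(b) and (S20), the average of the first term is $a^2(f(x_0)+o(1))$, when $L\to\infty$ and then $r\to0$. By (S12) and Lemma 4(a), the terms $I$ average to at most $C_\delta a^2/w$.

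If $\theta(x)\eta(y)\ne0$, then $d(x)\le|x-y|+Cw$. By (3) and (S12), the terms $X$ average to at most

$$\frac{C_{\delta,w}}a\int_{|x-z_0|\le2a}dx\int dy\ \frac{\rho_1(x)\rho_2^0(y)+\rho_2(x)\rho_1^0(y)}{(1+|x-y|)^4}.$$

The densities $\rho_s^0$ are bounded and vanish beyond distance one from their own half-spaces. By Lemma 4(a), this expression divided by $a^2$ has upper limit at most

$$C_{\delta,w}\,r^{-3}\big|\big((\Omega-x_0)\triangle\{x_3<0\}\big)\cap\{|x|\le2r\}\big|,$$

which tends to zero with $r$.

Choose $\delta$ small, then $w$ large, then $r$ small, and finally $L$ large. Some value of $\xi$ then gives a patch with

$$\mathcal C\le(\sigma+2\epsilon)a^2.\tag{S21}$$

Here $a$ can be taken arbitrarily large at fixed $\delta,w,r$, and we require $2w\le\delta a$.

*Covering the wall.* Keep this patch fixed and pass to a torus of side $L'\to\infty$. Choose a polyhedron $\Omega_0$ of volume $\phi$ with $\operatorname{Per}\Omega_0\le\mathcal A(\phi)+\epsilon$, using polyhedral approximation [17].

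On each face of $L'\Omega_0$, place rotated copies of the patch on a square lattice of spacing $(1+4\delta)a$. Omit those within a sufficiently large fixed multiple of $a$ from an edge. There are at most $\operatorname{Per}(\Omega_0)L'^2/a^2$ patches, and their supports are at least $\delta a$ apart.

Glue them to the bare wall by Lemma 2, using $\theta_0^2=1-\sum_\alpha\theta_\alpha^2$ for the wall. Besides the costs (S21), there are three contributions:

- The interaction of one patch with all the others is at most $C_{\delta,r}a^6a^{-5}=C_{\delta,r}a$.
- The wall has the planar profile within distance $a$ of each patch. Its departure from that profile farther away costs at most $C_ra^3a^{-2}=C_ra$ per patch. Replacing $n_s$ by $n_s'$ costs $o(1)$ per patch.
- Each cutoff equals one on a cube of side $(1-3\delta)a$ centred on the face. By (S17), the remaining wall energy $\int\theta_0^2\kappa$ is at most $C(\delta+1/a)\operatorname{Per}(\Omega_0)L'^2+o(L'^2)$.

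Using (S18), we obtain

$$\limsup_{L'\to\infty}\frac{K_{\min}}{L'^2}\le\Big(\sigma+2\epsilon+C\delta+\frac{C_{\delta,r}}a\Big)\big(\mathcal A(\phi)+\epsilon\big).$$

Let $a\to\infty$, and then $\delta,\epsilon\to0$. This gives

$$\limsup_{L\to\infty}L^{-2}K_{\min}\le\sigma\mathcal A(\phi).\tag{S22}$$

*Completion of the proof.* Let $\Psi$ have energy $E_0+o(L^2)$, and decompose it as in (S16). Every $\Psi_\alpha$ has $\langle K_g\rangle\ge K_{\min}$. Apart from indices of total weight $o(1)$, the components therefore satisfy

$$\langle K_g\rangle_{\Psi_\alpha}\le K_{\min}+o(L^2)$$

uniformly. Call these components good. Any sequence of good components is admissible. By (S19) and (S22), each of its limits obeys

$$\sigma\mathcal A(\phi)\le\sigma\operatorname{Per}\Omega\le\nu(\mathbb T)=\lim L^{-2}K_{\min}\le\sigma\mathcal A(\phi).$$

This applies along every subsequence, which proves (i). Lemma 4(c) gives $\sigma\mathcal A(\phi)=\nu(\mathbb T)\ge c\mathcal A(\phi)$, so $\sigma>0$. It follows that $\operatorname{Per}\Omega=\mathcal A(\phi)$.

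Finally, all configurations in the support of $\Psi_\alpha$ have empirical distributions within $o(1)$ of the mean densities of that component. If (ii) failed, there would be a sequence of good components containing configurations at a fixed distance from all least-area profiles. By Lemma 4(a), a subsequence of these configurations would converge to such a profile. This contradiction proves (ii). ∎
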